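\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the smoothed calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smoothed calculus of Athanassoulis, Mauser and Paul consists of two closed formulas for $\Phi L\Phi^{-1}$, where $\Phi$ is a Gaussian smoothing and $L$ is a Weyl operator with an arbitrary tempered symbol.

We obtain both formulas, and the fact that they are well defined, by inserting one Gaussian in the definition of $L$. Neither Gelfand-Shilov spaces nor growth estimates in the complex domain are needed.

The same argument gives the smoothed Wigner calculus. We also give a short proof of its uniform semiclassical approximation by differential operators, under a condition on the potential which is necessary as well as sufficient.
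\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

When a wave field oscillates on scales much finer than those one wishes to observe, it is natural to average it locally and to look for an equation satisfied by the average alone. For Gaussian averages such an equation exists, since the averaging is injective. The difficulty is to write it down without undoing the convolution.

Athanassoulis, Mauser and Paul \cite{AMP} did this for all Weyl operators with tempered symbols, and went on to derive exact equations for the smoothed Wigner transform (SWT). Our purpose is to simplify their proofs. Section \ref{intro1} concerns their core theorem, and Section \ref{intro2} its two phase-space counterparts. Results of \cite{AMP} are numbered as in the arXiv version.

\subsection{Smoothed operators}
\label{intro1}

Fix $\sigma>0$ and let $\Phi$ be the Fourier multiplier $e^{-\frac{\pi}{2}\sigma^2k^2}$, that is, convolution with
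\[
\phi_\sigma(x)=\Big(\frac{\sqrt2}{\sigma}\Big)^n e^{-2\pi x^2/\sigma^2},\qquad x\in\R^n .
\]
The operator $\tilde L=\Phi L\Phi^{-1}$ sends $\Phi f$ to $\Phi Lf$. The main theorem, \cite[Theorem 1.1]{AMP}, computes it as follows. Our conventions are collected in Section \ref{defs}.

\begin{theorem}[Smoothed calculus]
\label{main}
Let $L$ be the operator with Weyl symbol $L(x,k)\in\Sch'(\R^{2n})$, and let $\hat L_1$ be the Fourier transform of the symbol in its first variable. If $f\in\Sch(\R^n)$ and $w=\Phi f$, then for every $x\in\R^n$
\begin{align}
\tilde Lw(x)&=2^n\int e^{2\pi(ix-\sigma^2k)u+2\pi ikx}\,\hat w(k-u)\,\hat L_1(2u,k)\,du\,dk \label{A}\\
&=\int e^{2\pi i(x-y)k-2\pi\sigma^2k^2}\,L\Big(\frac{x+y}{2},k\Big)\,w(y-i\sigma^2k)\,dy\,dk. \label{B}
\end{align}
Each integral is the pairing of a tempered distribution with a Schwartz function.
\end{theorem}

In \cite{AMP}, formula (\ref{A}) comes from a chain of Fourier transforms, with a separate check of convergence. Most of the work goes into giving a meaning to (\ref{B}). The range of $\Phi$ is located among the Gelfand-Shilov spaces, Fourier inversion at complex points is justified by power series, and all weighted derivatives of $w$ are estimated on $\mathbb{C}^n$. A further computation then turns (\ref{B}) into (\ref{A}).

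We start instead from the definition of a Weyl operator, which gives
\[
\Phi Lf(x)=\big\langle L,\,W[f,\phi_\sigma(\cdot-x)]\big\rangle ,
\]
with $W$ the Wigner transform. The test function on the right is known to be Schwartz before anything is computed. Completing a square shows that it is the test function of (\ref{B}), and its partial Fourier transform gives that of (\ref{A}). So nothing remains to be estimated.

The ingredients are classical. The Wigner transform of a function against a Gaussian is, up to an explicit factor, a Bargmann transform \cite{Bar}; see \cite[Chapter 1]{Fol}, \cite[Chapters 3 and 4]{Gro}, and \cite{BW} for Gaussians of arbitrary width. Daubechies and Grossmann \cite{DG} studied Weyl operators by testing them against coherent states. What we add is the observation that Theorem \ref{main}, convergence included, reduces to this one computation, which we carry out in full.

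\subsection{The smoothed Wigner transform}
\label{intro2}

Fix $\sigma_x,\sigma_k>0$. The SWT $\tilde W[f,g]$ is the convolution of $W[f,g]$ with $\phi_{\sigma_x}(x)\phi_{\sigma_k}(k)$. Exact equations for it were derived by Athanassoulis \cite{Ath}. For tempered symbols they follow from the next result, which is \cite[Theorem 1.4]{AMP}.

\begin{theorem}[Smoothed Wigner calculus]
\label{wig}
Let $f,g\in\Sch(\R^n)$, $w=\tilde W[f,g]$, and let $L$ have Weyl symbol in $\Sch'(\R^{2n})$. Then $\tilde W[Lf,g](x,k)$ is equal to
\begin{multline}
\label{C}
\int \hat L(S,T)\,e^{2\pi i(Sx+Tk)-\frac{\pi}{2}(\sigma_x^2S^2+\sigma_k^2T^2)}\\
\times w\Big(x+\frac{T+i\sigma_x^2S}{2},\,k-\frac{S-i\sigma_k^2T}{2}\Big)\,dS\,dT,
\end{multline}
and also, with the integration in $X,K$ performed first, to
\begin{multline}
\label{D}
2^{2n}\int \hat L(2S,2T)\,e^{2\pi i[S(x-K+i\sigma_x^2X)+T(k+X+i\sigma_k^2K)+xX+kK]}\\
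\times\hat w(X-S,K-T)\,dX\,dK\,dS\,dT .
\end{multline}
\end{theorem}

Later work, such as \cite{AP1,AP2}, quotes this calculus from \cite{AMP}. In \cite[Section 2]{AP1} Athanassoulis and Paul indicate formal derivations from Egorov's theorem at complex time and from the smoothed product, and a derivation by coherent states when $\sigma_x\sigma_k=1$. We know of no complete proof for tempered symbols and general smoothing other than the original one.

Finally, let $\tilde W^\varepsilon$ be the semiclassically scaled SWT, and fix an integer $N\geqslant0$. For $V\in\Sch'(\R^n)$ put
\[
\tilde V=\phi_{\sqrt\varepsilon\sigma_x}*V,\qquad D=\frac{\sigma_x^2\nabla_x+i\nabla_k}{4\pi},
\]
and for $f,g\in\Sch(\R^n)$ define the remainder $r_\varepsilon$ by
\begin{equation}
\label{exp}
\tilde W^\varepsilon[Vf,g]=\sum_{|\alpha|\leqslant N}\frac{\varepsilon^{|\alpha|}}{\alpha!}\,\partial^\alpha\tilde V(x)\,D^\alpha\tilde W^\varepsilon[f,g]+r_\varepsilon[V;f,g].
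\end{equation}
When $D^\alpha$ is multiplied out and $g=f$, this is the expansion of \cite[Theorems 1.6 and 5.8]{AMP}.

\begin{theorem}[Finite-order semiclassical approximation]
\label{semi}
Let $V\in\Sch'(\R^n)$ and $\sigma_x,\sigma_k>0$. The estimate
\begin{equation}
\label{err}
\big\|r_\varepsilon[V;f^\varepsilon,f^\varepsilon]\big\|_{L^\infty(\R^{2n})}=O\big(\varepsilon^{\frac{N+1}{2}-n}\big),\qquad\varepsilon\to0,
\end{equation}
holds for every $L^2$-bounded family $\{f^\varepsilon\}\subset\Sch(\R^n)$ if and only if all derivatives of $V$ of order $N+1$ belong to $L^\infty(\R^n)$.
\end{theorem}

In \cite{AMP}, estimate (\ref{err}) is obtained for $\sigma_x^2\leqslant2$ under pointwise bounds on $\hat V$; the hypotheses are compared at the end of Section \ref{secsemi}. That proof expands the SWT at complex points and cuts the frequencies at an $\varepsilon$-dependent radius. We expand the potential instead. The remainder vanishes on polynomials of degree at most $N$, so a Taylor polynomial may be subtracted from $V$. This device is familiar from the Peano and Bramble-Hilbert lemmas \cite{BH}. Taylor expansion of a symbol also underlies the composition formulas of the Wick calculus \cite{AM,CR}.

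\subsection{Proofs and organization of the paper}

Section \ref{defs} contains all the prerequisites. Theorem \ref{main} is Theorem \ref{main2} of Section \ref{seccalc}, and a reader interested only in the main theorem can stop there. Theorem \ref{wig} is proved in Section \ref{secwig}, as Theorem \ref{wig2}. The two directions of Theorem \ref{semi} are Theorems \ref{suff} and \ref{nec} of Section \ref{secsemi}.

No result of \cite{AMP} is used. We do not revisit the reformulations for analytic symbols, \cite[Theorems 1.2, 1.3 and 1.5]{AMP}, which are deduced there from the formulas above.

\section{Definitions and notations}
\label{defs}

We write $\hat f(k)=\int e^{-2\pi ikx}f(x)\,dx$ and $e_S(t)=e^{2\pi iSt}$. Products of vectors are bilinear, so $z^2=\sum z_j^2$ for $z\in\mathbb{C}^n$. The pairing $\langle\cdot,\cdot\rangle$ of $\Sch'$ with $\Sch$ is bilinear too.

The Wigner transform of $f,g\in\Sch(\R^n)$ is
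\begin{equation}
\label{W}
W[f,g](q,k)=\int e^{-2\pi iks}f\Big(q+\frac s2\Big)\,\bar g\Big(q-\frac s2\Big)\,ds .
\end{equation}
It lies in $\Sch(\R^{2n})$, being obtained from $f\otimes\bar g$ by an invertible linear change of variables and a partial Fourier transform. The Weyl operator with symbol $L\in\Sch'(\R^{2n})$ is the map $\Sch\to\Sch'$ defined by
\begin{equation}
\label{Weyl}
\langle Lf,\bar g\rangle=\langle L,W[f,g]\rangle .
\end{equation}
This is the weak form of $Lf(x)=\int e^{2\pi ik(x-y)}L(\frac{x+y}{2},k)f(y)\,dy\,dk$.

Changes of variables and Fourier transforms act on distributions by duality. In particular, for $E,F\in\Sch(\R^{2n})$,
\begin{align}
\int L\Big(\frac{x+y}{2},k\Big)E(y,k)\,dy\,dk&=\big\langle L(q,k),\,2^nE(2q-x,k)\big\rangle, \label{dual1}\\
\int\hat L_1(2u,k)F(u,k)\,du\,dk&=\Big\langle L(q,k),\int e^{-4\pi iqu}F(u,k)\,du\Big\rangle. \label{dual2}
\end{align}

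For $v\in\Sch'$ we have $\Phi v(x)=\langle v,\phi_\sigma(\cdot-x)\rangle$. For $f\in\Sch$, the function $w=\Phi f$ extends to $z\in\mathbb{C}^n$ by
\begin{equation}
\label{ext}
w(z)=\int\phi_\sigma(z-t)f(t)\,dt=\int e^{2\pi iz\xi}\,\hat w(\xi)\,d\xi .
\end{equation}
Indeed, both integrands have Gaussian decay, locally uniformly in $z$. The two integrals are therefore entire functions, and they agree on $\R^n$.

Convolving (\ref{W}) with $\phi_{\sigma_x}\otimes\phi_{\sigma_k}$ gives
\begin{equation}
\label{SWT}
\tilde W[f,g](x,k)=\int\kappa(t-x,s-x)\,e^{-2\pi ik(t-s)}f(t)\,\bar g(s)\,dt\,ds,
\end{equation}
where $\kappa(t,s)=\phi_{\sigma_x}(\frac{t+s}{2})\,e^{-\frac{\pi}{2}\sigma_k^2(t-s)^2}$ is a nondegenerate Gaussian on $\R^{2n}$. For fixed $g\in\Sch$ and $(x,k)$, integrating in $s$ first puts this in the form
\begin{equation}
\label{psi}
\tilde W[f,g](x,k)=\langle f,\bar\psi\rangle,\qquad \psi=\psi_{g,x,k}\in\Sch(\R^n),
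\end{equation}
which also defines the SWT for $f\in\Sch'$. The scaled SWT is
\begin{multline}
\label{SWTe}
\tilde W^\varepsilon[f,g](x,k)=\int\phi_{\sqrt\varepsilon\sigma_x}(u-x)\,e^{-2\pi iky-\frac{\pi}{2}\varepsilon\sigma_k^2y^2}\\
\times f\Big(u+\frac{\varepsilon y}{2}\Big)\,\bar g\Big(u-\frac{\varepsilon y}{2}\Big)\,du\,dy,
\end{multline}
so that $\tilde W^1=\tilde W$.

\section{Smoothed calculus}
\label{seccalc}

Smoothing turns a modulation into an imaginary translation.

\begin{lemma}[Completing the square]
\label{square}
For $f\in\Sch(\R^n)$ and $y,S\in\R^n$,
\[
\Phi(e_Sf)(y)=e^{2\pi iSy-\frac{\pi}{2}\sigma^2S^2}\,(\Phi f)\Big(y+\frac{i\sigma^2S}{2}\Big).
\]
\end{lemma}

\begin{proof}
Expanding the square in the exponent of $\phi_\sigma$ gives
\[
e^{2\pi iSt}\phi_\sigma(y-t)=e^{2\pi iSy-\frac{\pi}{2}\sigma^2S^2}\,\phi_\sigma\Big(y+\frac{i\sigma^2S}{2}-t\Big).
\]
Multiply by $f(t)$ and integrate.
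\end{proof}

\begin{theorem}[Smoothed calculus]
\label{main2}
Let $f\in\Sch(\R^n)$, $w=\Phi f$ and $x\in\R^n$. The functions
\begin{align*}
E(y,k)&=e^{2\pi i(x-y)k-2\pi\sigma^2k^2}\,w(y-i\sigma^2k),\\
F(u,k)&=2^ne^{2\pi(ix-\sigma^2k)u+2\pi ikx}\,\hat w(k-u)
\end{align*}
belong to $\Sch(\R^{2n})$, and for every $L\in\Sch'(\R^{2n})$
\[
\Phi Lf(x)=\int L\Big(\frac{x+y}{2},k\Big)E(y,k)\,dy\,dk=\int\hat L_1(2u,k)F(u,k)\,du\,dk .
\]
\end{theorem}

\begin{proof}
Put $G=W[f,\phi_\sigma(\cdot-x)]\in\Sch(\R^{2n})$. By (\ref{Weyl}),
\[
\Phi Lf(x)=\langle Lf,\phi_\sigma(\cdot-x)\rangle=\langle L,G\rangle .
\]
In (\ref{W}) take $q=\frac{x+y}{2}$ and substitute $s=2t-x-y$. Lemma \ref{square} with $S=-2k$ gives
\begin{equation}
\label{key}
G\Big(\frac{x+y}{2},k\Big)=2^ne^{2\pi ik(x+y)}\int e^{-4\pi ikt}f(t)\,\phi_\sigma(y-t)\,dt=2^nE(y,k).
\end{equation}
Hence $E\in\Sch(\R^{2n})$, and the first formula is (\ref{dual1}).

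Now write $w(y-i\sigma^2k)$ as the Fourier integral (\ref{ext}), with $\xi=k-u$. For $y=2q-x$, equation (\ref{key}) becomes
\[
G(q,k)=2^n\int e^{2\pi ikx-2\pi iyu-2\pi\sigma^2ku}\,\hat w(k-u)\,du=\int e^{-4\pi iqu}F(u,k)\,du .
\]
These integrals converge absolutely, so $F$ is the inverse partial Fourier transform of $G(q/2,k)$. Hence $F\in\Sch(\R^{2n})$, and the second formula is (\ref{dual2}).
\end{proof}

\noindent{\bf Remark:} Identity (\ref{key}) shows that $e^{-2\pi b^2/\sigma^2}w(a+ib)$ is a Schwartz function of $(a,b)$. This is the conclusion of \cite[Section 3.3]{AMP}, which here is a consequence of the proof and not a prerequisite for it.

\section{Smoothed Wigner calculus}
\label{secwig}

Once again the definitions supply a Schwartz function, and we only have to identify it. Formula (\ref{ext}) and Lemma \ref{square} hold, with the same proofs, for the smoothing on $\R^{2n}$ with widths $\sigma_x$ and $\sigma_k$ in the two groups of variables.

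\begin{theorem}[Smoothed Wigner calculus]
\label{wig2}
Let $f,g\in\Sch(\R^n)$, $w=\tilde W[f,g]$ and $x,k\in\R^n$. The function $H(S,T)$ which multiplies $\hat L(S,T)$ in (\ref{C}) belongs to $\Sch(\R^{2n})$. For every $L\in\Sch'(\R^{2n})$ we have $\tilde W[Lf,g](x,k)=\langle\hat L,H\rangle$, and this number equals (\ref{D}).
\end{theorem}

\begin{proof}
Take $\psi$ from (\ref{psi}), and let $H_0\in\Sch(\R^{2n})$ be the inverse Fourier transform of $W[f,\psi]$. By (\ref{Weyl}), for every tempered $L$,
\begin{equation}
\label{H0}
\tilde W[Lf,g](x,k)=\langle L,W[f,\psi]\rangle=\langle\hat L,H_0\rangle .
\end{equation}
To evaluate $H_0$ at $(S,T)$, choose for $\hat L$ the Dirac mass at that point. The symbol is then $e^{2\pi i(Sq+Tp)}$, and $Lf(t)=e^{2\pi iS(t+T/2)}f(t+T)$. The substitution $s\mapsto s-T$ in (\ref{W}) gives
\[
W[Lf,g](q,p)=e^{2\pi i(Sq+Tp)}\,W[f,g]\Big(q+\frac T2,\,p-\frac S2\Big).
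\]
Smooth both sides and evaluate at $(x,k)$. The left side gives $H_0(S,T)$, by (\ref{H0}). The right side gives $H(S,T)$, by Lemma \ref{square} and because smoothing commutes with translations. Thus $H=H_0$, which proves (\ref{C}).

Finally, express $w$ in $H(2S,2T)$ by the Fourier integral (\ref{ext}), with frequency variables $(X-S,K-T)$. The terms in $S^2$, $T^2$ and $ST$ cancel in the exponent, leaving
\begin{multline*}
H(2S,2T)=\int e^{2\pi i[S(x-K+i\sigma_x^2X)+T(k+X+i\sigma_k^2K)+xX+kK]}\\
\times\hat w(X-S,K-T)\,dX\,dK .
\end{multline*}
Since $\langle\hat L,H\rangle=2^{2n}\int\hat L(2S,2T)H(2S,2T)\,dS\,dT$, this gives (\ref{D}).
\end{proof}

\section{The semiclassical regime}
\label{secsemi}

We first remove the parameter. Fix $a\in\R^n$, and put
\[
h=\sqrt\varepsilon,\qquad Uf(t)=h^{n/2}f(a+ht),\qquad V_{a,h}(t)=V(a+ht).
\]
The map $U$ is a bijection of $\Sch$ which preserves the $L^2$ norm. The substitution $u=a+hu'$, $y=y'/h$ in (\ref{SWTe}) gives
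\[
\tilde W^\varepsilon[f,g](a+hx,hk)=\varepsilon^{-n}\,\tilde W[Uf,Ug](x,k).
\]
Likewise $\tilde V(a+hx)=(\phi_{\sigma_x}*V_{a,h})(x)$. In these variables $\partial^\alpha$ and $D^\alpha$ each produce a factor $h^{-|\alpha|}$, and together they cancel the $\varepsilon^{|\alpha|}$ of (\ref{exp}). Therefore
\begin{equation}
\label{scale}
r_\varepsilon[V;f,g](a,hk)=\varepsilon^{-n}\,r_1[V_{a,h};Uf,Ug](0,k).
\end{equation}

\begin{lemma}[Exactness on polynomials]
\label{poly}
Let $f,g\in\Sch(\R^n)$ and $w=\tilde W[f,g]$. For every multi-index $\beta$,
\begin{equation}
\label{leib}
\tilde W[t^\beta f,g](x,k)=\sum_{\alpha\leqslant\beta}\binom{\beta}{\alpha}(\phi_{\sigma_x}*t^{\beta-\alpha})(x)\,D^\alpha w(x,k).
\end{equation}
In particular $r_1[P;f,g]=0$ for every polynomial $P$ of degree at most $N$.
\end{lemma}

\begin{proof}
For multiplication by $e_S$, formula (\ref{C}) reads
\[
\tilde W[e_Sf,g](x,k)=(\phi_{\sigma_x}*e_S)(x)\;w\Big(x+\frac{i\sigma_x^2S}{2},\,k-\frac S2\Big).
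\]
On the last factor, $\nabla_S/2\pi i$ acts as $D$. Apply $(\nabla_S/2\pi i)^\beta$ at $S=0$; the Leibniz rule gives (\ref{leib}). The last assertion follows because $\binom{\beta}{\alpha}t^{\beta-\alpha}=\partial^\alpha t^\beta/\alpha!$.
\end{proof}

\begin{theorem}[Uniform bound for the remainder]
\label{suff}
Suppose that $M=\max_{|\gamma|=N+1}\|\partial^\gamma V\|_{L^\infty}$ is finite. Then for all $\varepsilon>0$ and $f,g\in\Sch(\R^n)$,
\[
\big\|r_\varepsilon[V;f,g]\big\|_{L^\infty(\R^{2n})}\leqslant C\,M\,\varepsilon^{\frac{N+1}{2}-n}\,\|f\|_{L^2}\|g\|_{L^2},
\]
where $C$ depends only on $n,N,\sigma_x,\sigma_k$.
\end{theorem}

\begin{proof}
Passing from $V$ to $V_{a,h}$ multiplies $M$ by $h^{N+1}$. By (\ref{scale}) it is thus enough to bound $r_1[V;f,g](0,k)$. The function $V$ is of class $C^N$, with Lipschitz derivatives of order $N$. By Lemma \ref{poly} we may subtract its Taylor polynomial of degree $N$ at $0$, and so assume that
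\[
|V(t)|\leqslant c\,M\,|t|^{N+1},\qquad c=c(n,N).
\]

Now the terms of (\ref{exp}) can be bounded one by one. Applying $D^\alpha$ to (\ref{SWT}) at $x=0$ multiplies $\kappa(t,s)$ by a polynomial $p_\alpha(t,s)$ which does not depend on $k$. The Cauchy-Schwarz inequality on $\R^{2n}$ then gives
\begin{align*}
|\tilde W[Vf,g](0,k)|&\leqslant c\,M\,\big\||t|^{N+1}\kappa\big\|_{L^2}\,\|f\|_{L^2}\|g\|_{L^2},\\
|D^\alpha\tilde W[f,g](0,k)|&\leqslant\|p_\alpha\kappa\|_{L^2}\,\|f\|_{L^2}\|g\|_{L^2}.
\end{align*}
Together with $|\partial^\alpha\tilde V(0)|\leqslant c\,M\,\big\||t|^{N+1}\partial^\alpha\phi_{\sigma_x}\big\|_{L^1}$, these inequalities prove the theorem.
\end{proof}

The hypothesis on $V$ cannot be weakened.

\begin{theorem}[Necessity of the hypothesis]
\label{nec}
Let $V\in\Sch'(\R^n)$. If (\ref{err}) holds for every $L^2$-bounded family in $\Sch(\R^n)$, then $\partial^\gamma V\in L^\infty$ whenever $|\gamma|=N+1$.
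\end{theorem}

\begin{proof}
The estimate must be uniform over unit vectors for small $\varepsilon$. Otherwise we could choose $\varepsilon_j\downarrow0$ and unit vectors $f^{\varepsilon_j}$ which violate it with constant $j$. By polarization, there are $C,\varepsilon_0>0$ such that
\begin{equation}
\label{unif}
\varepsilon^n\big\|r_\varepsilon[V;f,g]\big\|_{L^\infty}\leqslant C\,h^{N+1}\|f\|_{L^2}\|g\|_{L^2}
\end{equation}
for all $f,g\in\Sch$ and $\varepsilon<\varepsilon_0$.

Take for $g$ a positive Gaussian, so that $\psi=\psi_{g,0,0}$ in (\ref{psi}) is positive. Choose $\eta\in C_c^\infty(\R^n)$ with $\int\eta=1$, and put $f=(\partial^\gamma\eta)/\psi$. Then
\[
\tilde W[Qf,g](0,0)=\langle Q,\partial^\gamma\eta\rangle\qquad\text{for all }Q\in\Sch' .
\]
This vanishes for $Q=t^\beta$ with $|\beta|\leqslant N$. Induction on $|\beta|$ in (\ref{leib}) gives $D^\beta\tilde W[f,g](0,0)=0$ for these $\beta$. Hence $r_1[Q;f,g](0,0)=\langle Q,\partial^\gamma\eta\rangle$, and (\ref{scale}) yields
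\[
\varepsilon^n\,r_\varepsilon[V;U^{-1}f,U^{-1}g](a,0)=(-h)^{N+1}\big\langle(\partial^\gamma V)(a+h\,\cdot),\eta\big\rangle .
\]
As a function of $a$, the last bracket is a mollification of $\partial^\gamma V$. It is bounded uniformly in $h$ by (\ref{unif}), and it tends to $\partial^\gamma V$ as a distribution when $h\to0$. So $\partial^\gamma V\in L^\infty$.
\end{proof}

\noindent{\bf Remarks on the hypotheses of \cite{AMP}:}
\begin{enumerate}
\item
In \cite[Theorem 5.8]{AMP}, $\hat V$ is smooth away from $0$. It is $O(|S|^{-M_1})$ for $0<|S|\leqslant1$, with $M_1\leqslant N+1$, and $O(|S|^{M_2})$ for $|S|>1$. The constraints placed there on $M_2$ imply $M_2<-N-n-1$. Consequently $|S|^{N+1}\hat V$ is integrable on $\R^n\setminus\{0\}$. Each $\partial^\gamma V$ with $|\gamma|=N+1$ is then a bounded function plus a polynomial, the latter coming from a distribution supported at $S=0$.

\item
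The proof in \cite{AMP} treats $|S|^{N+1}|\hat V|$ as an integrable function on all of $\R^n$, and so tacitly takes these polynomials to be zero. Theorem \ref{suff} covers that case, and also the case where they are constant. If one of them is not constant, as for $V=x_1^{N+2}$, then (\ref{err}) fails for some bounded family, by Theorem \ref{nec}. Thus Theorem \ref{semi} includes every potential for which the conclusion of \cite{AMP} holds, and it dispenses with the restriction $\sigma_x^2\leqslant2$.
\end{enumerate}

\end{document}
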